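\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\pw}{pw}

\title[Near-optimal edge-length ratios]
{Near-optimal edge-length ratios for every $2$-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The planar edge-length ratio $\rho(G)$ measures how nearly equal the
edge lengths can be in a planar straight-line drawing of $G$. Sabaei,
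Emami and Tousinejad proved that
$\rho(G)\le4+5\lfloor\log_2(2n-3)\rfloor$ for $n$-vertex $2$-trees,
which has the right order in the worst case. We give a bound that has
the right order for every $2$-tree. It is an integer $h(G)$, computable
in polynomial time together with a corresponding drawing, and it satisfies
$\rho(G)\le h(G)\le2\rho(G)+2\log_2\rho(G)+5$.
Moreover, $h(G)\le\lceil\log_2n\rceil$, and $h(G)$ exceeds the best
possible bound in terms of $n$ by at most $O(\log\log n)$.
The factor $2$ cannot be replaced by a number below $3/2$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A planar graph need not have a planar straight-line drawing with all
edges of the same length, and recognizing the graphs that do is
NP-hard~\cite{EW}. One therefore looks for drawings in which the
longest edge is not much longer than the shortest. A ratio of $2$
suffices for outerplanar graphs~\cite{LLL}, whereas some $n$-vertex
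planar graphs require a ratio linear in $n$~\cite{BF}.

The class of $2$-trees lies between these extremes. Bla\v{z}ej, Fiala
and Liotta~\cite{BFL} found $2$-trees that require ratio
$\Omega(\log n)$. The upper bound $O(n^{0.695})$ of Borrazzo and
Frati~\cite{BF} was lowered to $O(\sqrt n)$ by Bekos et
al.~\cite{Bekos}, and then to $4+5\floor{\log_2(2n-3)}$ by Sabaei, Emami
and Tousinejad~\cite{SET}. This settles the order of the worst case.
For a given $2$-tree, however, a bound depending only on $n$ may be too
large by a factor of order $\log n$.

We remove this loss. For every $2$-tree we obtain an upper bound that
is within a constant factor of its true ratio, and the guaranteed
factor tends to $2$ as the ratio grows. The bound and a drawing can be
found in polynomial time. To our knowledge, no constant-factor
approximation was known for the edge-length ratio of $2$-trees. Biedl
and Demontigny~\cite{BD} proved a result of this kind for a different
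measure, the grid height of maximal outerplanar graphs.

\subsection{Notation and main results}

Graphs are finite and simple. A \emph{$2$-tree} is built from one edge
by steps that each join a new vertex to both ends of an existing edge.
The \emph{ratio} of a straight-line drawing is its largest edge length
divided by its smallest. We write $\rho(G)$ for the infimum of the
ratios of the planar straight-line drawings of $G$, with no embedding
prescribed, and $R_2(n)$ for the maximum of $\rho(G)$ over $n$-vertex
$2$-trees. The pathwidth of $G$ is $\pw(G)$. A drawing is
\emph{monotone} if it is planar and every edge is a strictly
$y$-monotone curve.

\begin{definition}
A \emph{layout} is a monotone drawing with distinct vertex heights
$y(v)$, together with integer \emph{levels} $p(v)$, such that
$|y(v)-p(v)|<1/2$ for all $v$ and adjacent vertices have different
levels. The \emph{span} of an edge $uv$ is $|p(u)-p(v)|$. The
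\emph{height} of the layout is $\max p-\min p$, and $h(G)$ is the
smallest height of a layout of $G$.
\end{definition}

Layouts are the strip planar drawings of Angelini et al.~\cite{ADDF} in
which every strip is an independent set. Letting nonadjacent vertices
share a level at different heights corresponds to the use of
nonintegral heights in~\cite{SET}.

\begin{theorem}
\label{thm:main}
Every $2$-tree $G$ satisfies
\begin{equation}
  \rho(G)\le h(G)\le2\rho(G)+2\log_2\rho(G)+5.
  \label{eq:main}
\end{equation}
Given $G$ and a rational $\delta>0$, one can compute in polynomial time
both $h(G)$ and a planar straight-line drawing of $G$ with ratio less
than $h(G)+\delta$.
\end{theorem}

In particular, $h(G)\le7\rho(G)$. The next theorem shows that
Theorem~\ref{thm:main} contains the bound of~\cite{SET}, and that no
bound in terms of $n$ alone can be substantially smaller than $h(G)$.

\begin{theorem}
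\label{thm:worst}
Every $2$-tree $G$ with $n$ vertices satisfies
\[
  h(G)\le\ceil{\log_2n},\qquad
  h(G)\le2\pw(G)+2,\qquad
  h(G)\le R_2(n)+O(\log\log n).
\]
\end{theorem}

One might hope that $h(G)=(1+o(1))\rho(G)$ as $\rho(G)\to\infty$.
This is false.

\begin{theorem}
\label{thm:gap}
For every integer $M\ge2$, there is a $2$-tree $G$ with $\rho(G)\le M$
such that every layout of $G$ has an edge of span at least
$\floor{3M/2}-2$.
\end{theorem}

Thus the best leading coefficient in \eqref{eq:main} lies between $3/2$
and $2$. We determine neither this coefficient nor a sharp leading
constant for $R_2(n)$. The exponent in the running time is large, and
we have not tried to reduce it.

\subsection{Proof overview}

Section~\ref{sec:layouts} shows that any chosen edge can be made to run
from the bottom of a layout to its top, at the cost of at most doubling
the height. This is the source of the factor $2$.

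In Section~\ref{sec:construction}, we turn an arbitrary drawing of
ratio $r$ into a layout. A part of the drawing inside a triangle of
small area is already almost a layout. Bla\v{z}ej, Fiala and
Liotta~\cite{BFL} reach such triangles in their examples by repeatedly
halving the area. We use area halving in every $2$-tree, as the
recursion parameter of a construction that pays one level per halving.
As in the constructions of Biedl~\cite{Biedl} and of~\cite{SET}, the
largest component costs nothing. Since size is now measured by area,
the recursion has depth $O(\log r)$.

Section~\ref{sec:algorithm} computes $h(G)$ by a dynamic program based
on a characterization of Fulek~\cite{Fulek}. For height $H$ it has
$2^{O(H)}$ states, and $H\le\ceil{\log_2n}$ suffices.
Section~\ref{sec:consequences} proves Theorems~\ref{thm:worst}
and~\ref{thm:gap}.

\section{From layouts to straight-line drawings}
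\label{sec:layouts}

We use two known facts.
\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item\label{fact:straight}
Every monotone drawing can be replaced by a planar straight-line
drawing with the same vertex heights and the same left-to-right order
on each horizontal line~\cite{EFLN,PT}.
\item\label{fact:st}
Let distinct heights be assigned to the vertices of a planar graph.
Suppose that every vertex except the lowest has a lower neighbor, every
vertex except the highest has a higher neighbor, and the lowest and
highest vertices are adjacent. Then the graph has a monotone drawing
with these heights; see~\cite{TT} and~\cite[Chapter~4]{DETT}.
\end{enumerate}
By \ref{fact:straight}, we take layouts to be straight-line whenever
convenient. We may also apply any increasing homeomorphism to the
$y$-coordinate. Hence the condition $|y(v)-p(v)|<1/2$ can be arranged
as soon as $p(u)<p(v)$ implies $y(u)<y(v)$.

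The first inequality in \eqref{eq:main} follows by the compression
argument of~\cite{SET}. Take a straight-line layout of height $H$ with
$|y(v)-p(v)|<\varepsilon$ for all $v$, and shrink its width to at most
$\varepsilon$. Every edge length then lies in
\begin{equation}
  [1-2\varepsilon,\ H+3\varepsilon],
  \label{eq:compression}
\end{equation}
so $\rho(G)\le h(G)$.

\subsection{Components and branches}

Any edge of a $2$-tree can serve as the initial edge of its
construction. We call the chosen edge the \emph{root}. For an edge $e$,
the \emph{edge component} $F_e$ consists of $e$ and everything built on
it, directly or indirectly. It is a $2$-tree rooted at $e$. If $x$ is
attached directly to $st$, then $st\cup F_{sx}\cup F_{xt}$ is a
\emph{branch on $st$}. It has root $st$, \emph{apex} $x$,
\emph{top triangle} $stx$ and \emph{sides} $sx,xt$. Deleting $s$ and $t$
from this branch leaves a connected graph.

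A layout of a rooted $2$-tree $F$ is \emph{spanning} if the ends of the
root are its lowest and highest vertices. Let $\ell(F)$ be the smallest
height of a spanning layout. Either end can be put at the bottom, and
every larger height is obtained by raising the top vertex.

\begin{lemma}[Inserting a component]
\label{lem:insert}
Suppose that an edge $e$ has span at least $\ell(F)$ in a straight-line
layout of some graph. Then $F$ can be added to the layout, arbitrarily
close to $e$, with its root identified with $e$. All new vertices have
heights between those of the ends of $e$.
\end{lemma}

\begin{proof}
Take a straight-line spanning layout of $F$ in which the ends of the
root have the levels and heights of the ends of $e$. Shear and
translate it so that the root coincides with $e$, and compress it
horizontally towards $e$. It then lies in an arbitrarily thin
quadrilateral with diagonal $e$, which meets the given drawing only in
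$e$. A perturbation makes all heights distinct.
\end{proof}

Consequently, unless $F_e$ is a single edge, $\ell(F_e)$ is the maximum
of $\ell(B)$ over the branches $B$ on $e$.

\begin{lemma}[Moving the root to the boundary]
\label{lem:release}
If a rooted $2$-tree $F$ has a layout of height $H$ in which the root
has span $d$, then $\ell(F)\le2H-d$.
\end{lemma}

\begin{proof}
Take a straight-line layout with levels in $[0,H]$ and
$|y(v)-p(v)|<1/8$. Let $st$ be the root, with $s$ below $t$. Add points
$o,z$ at heights $-1/8$ and $H+1/8$, on a vertical line to the right of
the drawing. We may assume that no three vertices are collinear. Add
segments to obtain a triangulation of the convex hull. It contains the
edge $oz$. Every vertex except $o$ has a lower neighbor, and every
vertex except $z$ has a higher neighbor.

Let $A$ be the set of vertices with an ascending path to $s$, and let
$Z$ be the set of vertices with an ascending path from $t$. These sets
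are disjoint, with $o,s\in A$ and $t,z\in Z$. Define
\[
  y'(v)\coloneqq
  \begin{cases}
    2y(o)-y(v)&\text{if }v\in A,\\
    2y(z)-y(v)&\text{if }v\in Z,\\
    y(v)&\text{otherwise}.
  \end{cases}
\]
The new heights are distinct, with $s$ lowest and $t$ highest. Edges
within $A$ or within $Z$ are reversed. All other edges keep their
direction, because no ascending edge enters $A$ or leaves $Z$.

We check that every $v\ne s$ now has a lower neighbor. If
$v\notin A\cup Z$, any former lower neighbor works. If
$v\in A\setminus\{s\}$ or $v\in Z\setminus\{z\}$, then $v$ had a higher
neighbor in the same set, and that neighbor is now lower. For $v=z$,
take $o$. Symmetrically, every $v\ne t$ has a higher neighbor. Thus
\ref{fact:st} gives a monotone drawing with heights $y'$.

Restrict this drawing to $F$. Use levels $-p(v)$ on $A$, levels
$2H-p(v)$ on $Z$, and the old levels elsewhere. No span decreases, so
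this is a spanning layout of height $2H-p(t)+p(s)=2H-d$.
\end{proof}

\subsection{Nested triangles}

In a planar straight-line drawing, two triangles of the graph are
either nested or have disjoint interiors. Two triangles on the same
side of a common edge are nested.

\begin{lemma}
\label{lem:nesting}
Consider a planar straight-line drawing of a $2$-tree whose root is on
the outer face. If $T$ is the top triangle of a branch on $e$, then
every vertex inside $T$ belongs to $F_e$.
\end{lemma}

\begin{proof}
A vertex outside $F_e$ either is an end of the root or has an older
neighbor outside $F_e$. It therefore has a path to an end of the root
that avoids the corners of $T$. No end of the root is in the interior
of $T$, so neither is this vertex.
\end{proof}

\begin{lemma}[Three apexes on one level]
\label{lem:sandwich}
In a straight-line layout, suppose that three branches on $st$ have
apexes of the same level $i$ on the same side of $st$. Let $B$ be the
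branch whose top triangle is between the other two, and let $x$ be its
apex.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $i$ is between $p(s)$ and $p(t)$, then
$\ell(B)\le|p(s)-p(t)|$.
\item Otherwise, $\ell(F_{sx})\le|i-p(s)|$ and
$\ell(F_{xt})\le|i-p(t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the closed quadrilateral between the inner and outer
triangles. Since $B-\{s,t\}$ is connected, all of $B$ except the edge
$st$ lies in $Q$. In case (a), the span of $st$ thus equals the height
of the layout of $B$, and Lemma~\ref{lem:release} applies with $d=H$.

In case (b), assume by symmetry that $i>p(s),p(t)$. The part of $Q$
below height $i-1/2$ consists of two disjoint triangles, with lowest
points $s$ and $t$. No vertex of $F_{xt}$ has level above $i$, and those
of level $i$ form an independent set. Deleting an independent set from
a $2$-tree leaves it connected, since every noninitial vertex keeps an
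older neighbor. Hence the remaining vertices of $F_{xt}$ lie in the
triangle at $t$. All levels of $F_{xt}$ are therefore in $[p(t),i]$, and
Lemma~\ref{lem:release} gives $\ell(F_{xt})\le i-p(t)$. The same
argument applies to $F_{sx}$.
\end{proof}

\section{The recursive construction}
\label{sec:construction}

For a branch $B$, let $\lambda(B)$ be the maximum of $\ell(B')$ over
all branches $B'\subseteq B$, including $B$ itself.

\subsection{Adding one level}

\begin{lemma}
\label{lem:step}
Let $k\ge1$ be an integer, and call a branch \emph{large} if its value
of $\lambda$ exceeds $k$. If a branch $B$ does not contain two large
branches on the same edge, then $\lambda(B)\le k+1$.
\end{lemma}

\begin{proof}
By induction on the size, every branch properly contained in $B$ has
$\lambda\le k+1$. It remains to show that $\ell(B)\le k+1$. Let $st$ be
the root and $x$ the apex. Draw the triangle $sxt$ with levels
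$0,1,k+1$, in this order.

We describe a procedure whose input is a drawn edge $xw$ and an empty
triangular region $xww'$ with $\{p(w),p(w')\}=\{0,k+1\}$. If $p(w)=0$,
list all branches on $xw$, with the large one last if it exists. If
$p(w)=k+1$, list only the large branch on $xw$, if there is one. For
each listed branch in turn, place its apex $u$ inside the current
region at level $p(w')$, join it to $x$ and $w$, and make $xwu$ the
current region. If the last branch is large, repeat the procedure with
the edge $xu$ and the region $xuw$.

Run the procedure on $xs$ with the region $xst$. Run it also on $xt$
with a region $xts'$, where $s'$ is a point of level $0$, slightly
higher than $s$, on the other side of the line $xt$ from $s$. The two
regions have disjoint interiors, so we obtain a spanning layout of a
subgraph of $B$.

Consider a branch whose root has been drawn but whose apex has not.
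If its root avoids $x$, that root has span $k+1$. Otherwise its root
has span $k$, and the branch is not large. In both cases
Lemma~\ref{lem:insert} adds the branch to the layout.
\end{proof}

Two branches on the same edge share no triangle. Lemma~\ref{lem:step}
therefore has the following consequence.
\begin{equation}
\label{eq:doubling}
\parbox{0.82\linewidth}{If all branches with at most $m$ triangles have
$\lambda\le k$, then all branches with at most $2m+2$ triangles have
$\lambda\le k+1$.}
\end{equation}
Starting from $m=0$ and $k=1$, we see that a branch with at most $2^k-2$
triangles has $\lambda\le k$. An $n$-vertex $2$-tree $G$ has $n-2$
triangles, so for every choice of root
\begin{equation}
  h(G)\le\ell(G)\le\ceil{\log_2n}.
  \label{eq:log}
\end{equation}

\subsection{The height bound}

In a drawing with edge lengths at least $1$, call a triangle of the
graph \emph{thin} if its area is at most $1/4$, as in~\cite{BFL}.

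\begin{lemma}
\label{lem:thin}
In a planar straight-line drawing with edge lengths in $[1,r]$, any
subgraph contained in a closed thin triangle has a layout of height at
most $r+1/2$.
\end{lemma}

\begin{proof}
Rotate the longest side of the triangle to be vertical, and let
$L\in[1,r]$ be its length. The triangle lies in a rectangle of height
$L$ and width $w\le1/(2L)$. Every edge in it has vertical extent at
least $\sqrt{1-w^2}>1-w^2$. After scaling by $1/(1-w^2)$, these extents
exceed $1$, and the total vertical extent is at most
\[
  L+\frac{L}{4L^2-1}\le r+\frac13.
\]
Perturb the heights to be distinct, translate the lowest vertex to
height $0$, and take $p(v)\coloneqq\floor{y(v)}$.
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{eq:main}]
Take a planar straight-line drawing of $G$ with edge lengths in
$[1,r]$, and root $G$ at an edge of the outer face. We may assume that
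$G$ is not a single edge. Put $k\coloneqq\floor{2r}$. By
Lemmas~\ref{lem:thin} and~\ref{lem:release}, every branch contained in
a thin triangle has $\lambda\le k$.

Consider two branches on a nonroot edge $e$, and let $T$ be the
triangle whose addition created $e$. Among $T$ and the two top
triangles, two are on the same side of $e$ and hence nested. The inner
one is not $T$, by Lemma~\ref{lem:nesting}. A branch lies in a triangle
of this kind whenever its apex is inside it. Therefore
\begin{equation}
\label{eq:enclosed}
\parbox{0.82\linewidth}{one of the two branches is contained in $T$ or
in the top triangle of the other.}
\end{equation}
It follows from Lemma~\ref{lem:step} that a branch all of whose
triangles are thin has $\lambda\le k+1$.

For a branch $B$, let $U(B)$ be the union of all its closed triangles
except the top triangle, and let $a(B)$ be the area of $U(B)$. For
distinct branches $B_1,B_2$ on the same edge, $U(B_1)\cap U(B_2)$ has
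area zero. Otherwise a triangle of one branch, other than its top
triangle, would contain a triangle of the other branch. It would then
enclose a vertex outside its own branch, contrary to
Lemma~\ref{lem:nesting}.

We claim that, for every integer $j\ge0$,
\begin{equation}
  a(B)\le2^{j-2}\quad\Longrightarrow\quad\lambda(B)\le k+2+j.
  \label{eq:area}
\end{equation}
If $j=0$, every branch properly contained in $B$ has only thin
triangles, so it has $\lambda\le k+1$ and Lemma~\ref{lem:step} applies.
If $j\ge1$ and $B_1,B_2\subset B$ are branches on the same edge, then
$a(B_1)+a(B_2)\le a(B)$. By induction, one of them has
$\lambda\le k+1+j$. Lemma~\ref{lem:step} again gives \eqref{eq:area}.

Every triangle has area at most $\sqrt3r^2/4$. Let
$j\coloneqq\ceil{\log_2(\sqrt3r^2)}$. By \eqref{eq:enclosed} and
\eqref{eq:area}, one of any two branches on a nonroot edge has
$\lambda\le k+2+j$. Applying Lemma~\ref{lem:step} to each branch on the
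root gives
\[
  h(G)\le\ell(G)\le k+3+j\le2r+2\log_2r+5.
\]
Now let $r$ tend to $\rho(G)$.
\end{proof}

\section{Computing the height}
\label{sec:algorithm}

Fix an integer $H\ge1$. In this section, levels belong to
$\{0,\ldots,H\}$ and differ on adjacent vertices. There are two
difficulties. We need a short description of how a component interacts
with its surroundings, and we cannot try all orders of the branches on
an edge.

\subsection{The boundary conditions}

Consider a connected plane graph with levels. For an interval $I$ of
levels, an \emph{$I$-component} is a connected component of the
subgraph induced by the vertices with level in $I$. An \emph{exit} is
an edge with exactly one end in the component. It is labeled
\emph{down} or \emph{up} according to the level of its other end.

\begin{theorem}[Fulek~{\cite[Theorem~3.1 and Lemma~1.1]{Fulek}}]
\label{thm:fulek}
A connected plane graph has a layout with its given embedding and
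levels if and only if both of the following conditions hold.
\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item\label{cond:trap}
No vertex inside a cycle has a level below all levels of the cycle or
above all of them.
\item\label{cond:alternate}
No $I$-component has four exits labeled down, up, down, up in cyclic
order around it.
\end{enumerate}
\end{theorem}

Under \ref{cond:trap}, all exits of a component lie in its outer face,
so their cyclic order is well defined. Fulek expresses the second
obstruction as two paths that meet in a subpath and cross there, one
with both ends on a level below, and the other with both ends on a
level above, all inner vertices of the two paths. After edges are
subdivided at every level they pass, the four end edges of such paths
give alternating exits. Conversely, four alternating exits give such
paths through a spanning tree of the component.

For $2$-trees, it suffices to check \ref{cond:trap} for triangles.
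Indeed, $2$-trees are chordal, so every cycle is a sum modulo $2$ of
triangles on its own vertices. A vertex inside the cycle is then inside
one of these triangles.

A \emph{stack on $(s,t)$} is a plane $2$-tree with levels, rooted at
$st$, whose outer face is to the right of the edge directed from $s$ to
$t$. It is \emph{valid} if it satisfies \ref{cond:trap} and
\ref{cond:alternate}. A stack $Y$ that is not a single edge has an
outermost triangle $stx$ on its root. It is assembled from five smaller
stacks
\begin{equation}
  Y_{st},\quad Y_{xs},\quad Y_{tx},\quad Y_{sx},\quad Y_{xt},
  \label{eq:five}
\end{equation}
where $Y_{uv}$ is a stack on $(u,v)$ attached to the left of that
directed edge. The first three lie inside $stx$, and the last two lie
outside. Here $Y_{st}$ contains the other branches on $st$, while the
branches on each side of the branch with apex $x$ are divided between
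the two corresponding stacks. Conversely, any five stacks with matching
root levels can be assembled in this way. If $Y$ is valid, so are its
five parts.

Let $Y$ be a valid stack on $(s,t)$, and let $I$ contain $p(s)$ or
$p(t)$. Exactly one $I$-component meets $\{s,t\}$. List the labels of
its exits other than $st$ in clockwise order, starting at the outer
side of $st$, and merge consecutive equal labels. Call the resulting
word $w_I(Y)$. By \ref{cond:alternate}, it has length at most $3$. The
\emph{state} of $Y$ consists of $p(s)$, $p(t)$, the smallest and largest
levels in $Y$, and all the words $w_I(Y)$.

\begin{lemma}
\label{lem:compose}
If $Y$ is assembled from five valid stacks, their states determine
whether $Y$ is valid and, if it is, the state of $Y$. The computation
takes time polynomial in $H$.
\end{lemma}

\begin{proof}
Every triangle other than $stx$ belongs to one of the five stacks and
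encloses only vertices of that stack. Thus \ref{cond:trap} amounts to
comparing the extreme levels of the three inner stacks with the levels
of $s,t,x$. Assume that it holds.

An $I$-component avoiding $s,t,x$ lies, with its exits, in one of the
five stacks. Since $s,t,x$ are pairwise adjacent, at most one other
$I$-component exists. If it contains all three vertices, the inner
stacks contribute no exits. In every case, the exits contributed by
one stack, other than its root, are consecutive around the component.
The sequence of labels is therefore a concatenation of words $w_I$ of
the five stacks and labels of edges of $stx$. Their order depends only
on which of $p(s),p(t),p(x)$ belong to $I$. For example, if only $p(s)$
does, then $w_I(Y)$ is obtained by concatenating $w_I(Y_{sx})$, the
label of $sx$, $w_I(Y_{xs})$ and $w_I(Y_{st})$, and merging repetitions.
Merging does not affect \ref{cond:alternate}, so we can test this
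condition and compute the new words for all $O(H^2)$ intervals.
\end{proof}

The definition allows $2^{O(H^2)}$ states, which would be too many.
The following sharper count plays the role that typical sequences play
in pathwidth algorithms~\cite{BK}.

\begin{lemma}
\label{lem:states}
Valid stacks have $2^{O(H)}$ different states.
\end{lemma}

\begin{proof}
Fix the four levels in the state, and assume that $Y$ is not a single
edge. Group the intervals $I=[i,j]$ by the nonempty set
$R\subseteq\{s,t\}$ of root ends with level in $I$. In each of the three
groups, the pairs $(i,j)$ form a rectangle in $\{0,\ldots,H\}^2$. The
word $w_I$ is determined by four properties: it contains down, it
contains up, it starts with down, and it ends with down. We show that
each property is monotone in $i$ and in $j$ on each rectangle.

The word contains down exactly when $Y-st$ has a path from $R$ to a
level below $i$ that uses no level above $j$. This remains true when
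$i$ or $j$ increases. The property of containing up is symmetric.

Let $P$ and $P'$ be the paths from $s$ to $t$ that, together with $st$,
bound the outer face and the inner face at $st$, respectively. A walk
around an $I$-component follows a face of $Y$ until it meets an exit.
Hence, if $R=\{s\}$, the first and last exits are the first edges
leaving $I$ along $P$ and $P'$. If $R=\{t\}$, use $P'$ and $P$ backwards.
If $R=\{s,t\}$, use $P$ in its two directions; when $P$ stays in $I$,
there are no exits by \ref{cond:trap}. Each of the last two properties
thus says that a fixed path first leaves $I$ downwards. This also
remains true when $i$ or $j$ increases.

A monotone property on one of our rectangles is specified by a
staircase with at most $2H+2$ steps. There are consequently at most
$(H+1)^4\,4^{12(H+1)}$ states.
\end{proof}

\subsection{Parallel branches}

Suppose that the ends of an edge $st$ have been given levels, and let
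$X\subseteq\{0,\ldots,H\}\setminus\{p(s),p(t)\}$. A branch $B$ on $st$
with apex $x$ is \emph{$X$-removable} if $\ell(B)\le|p(s)-p(t)|$, or if
\begin{equation}
  \ell(F_{sx})\le|i-p(s)|\quad\text{and}\quad
  \ell(F_{xt})\le|i-p(t)|\qquad\text{for some }i\in X.
  \label{eq:removable}
\end{equation}
A \emph{reduction} of $F_{st}$ is any $2$-tree with levels obtained by
the following recursive steps.
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item\label{red:choose}
Choose $X$ so that at most $4H+4$ branches on $st$ are not
$X$-removable. Delete the removable branches, keeping $st$.
\item
For each $i\in X$, add a \emph{marker}: a vertex of level $i$ adjacent
only to $s$ and $t$.
\item\label{red:recurse}
In each surviving branch, choose a level for the apex and replace the
edge components of its two sides by reductions.
\end{enumerate}

\begin{lemma}
\label{lem:reduce}
Every layout of $F_{st}$ contains a reduction with the same root
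levels. Conversely, if a reduction has a layout, then $F_{st}$ has a
layout with the same root levels. Both statements also hold for a
single branch to which only \ref{red:recurse} is applied.
\end{lemma}

\begin{proof}
Given a straight-line layout, group the branches on $st$ by the level
of the apex and the side of $st$ on which it lies. There are at most
$2H+2$ groups. Let $X$ be the set of levels of groups with at least
three members. By Lemma~\ref{lem:sandwich}, all members of a group
except the innermost and outermost are $X$-removable. Thus at most
$4H+4$ branches survive. For each $i\in X$, some removable branch has
an apex of level $i$, which we keep as the marker. Continue recursively
in the surviving branches.

Conversely, start with a straight-line layout of a reduction. A deleted
branch with $\ell(B)\le|p(s)-p(t)|$ is restored by
Lemma~\ref{lem:insert}. For a branch satisfying \eqref{eq:removable},
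place its apex just inside the triangle of the marker of level $i$,
close to that marker. The marker has degree $2$, so the apex can be
joined to $s$ and $t$ without crossings. Lemma~\ref{lem:insert} then
restores the components on its two sides. Finally delete all markers.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:main}]
Fix a root of $G$, and process its edges and branches from the leaves
towards the root. We work simultaneously with every
$H\le\ceil{\log_2n}$. For each branch $B$ we compute $\ell(B)$. For each
edge $st$, each $H$ and each choice of $p(s),p(t)$, we compute a table.
It lists the pairs of states of a valid stack on $(s,t)$ and a valid
stack on $(t,s)$ that, glued along $st$, form a reduction of $F_{st}$.

To compute this table, try every set $X$ allowed in \ref{red:choose};
the values of $\ell$ needed to test removability are already known.
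Call the markers and surviving branches \emph{items}. There are at most
$5H+5$ of them. For each set $J$ of items and each direction of $st$,
compute the states of the valid stacks made from exactly the items in
$J$. The empty set gives the single edge. For nonempty $J$, try each
item as the outermost one, each permitted level for its apex, each
state for the other items of $J$, and each entry in the tables of its
two sides. The sides of a marker are single edges. These choices
specify the five states in \eqref{eq:five}, so
Lemma~\ref{lem:compose} applies. Complementary sets of items give the
pairs in the table. By Lemma~\ref{lem:states}, the work is
$2^{O(H)}n^{O(1)}$.

For a branch $B$, we have $\ell(B)\le H$ exactly when applying
\ref{red:recurse} to $B$ can give a valid stack with root levels $0,H$.
In one direction, take a spanning layout, reroute its root along the
outer face, and use Lemma~\ref{lem:reduce}. In the other, use
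Theorem~\ref{thm:fulek} and Lemmas~\ref{lem:reduce}
and~\ref{lem:release}. This condition is tested from the tables of the
sides of $B$. By \eqref{eq:log}, the tests determine $\ell(B)$.

Every layout of $G$ has an edge on the outer face. Hence $h(G)\le H$
exactly when, for some root, some root levels and some $X$, all items
at the root form one valid stack. Trying all roots determines $h(G)$ in
polynomial time.

It remains to produce a drawing. Trace the tables back, and do the same
recursively for the components restored in Lemma~\ref{lem:reduce}. This
gives the levels of a layout of $G$ of height $h(G)$. The existence of
a layout with prescribed levels is an instance of strip planarity,
which can be tested in polynomial time~\cite{AFT}. If a level contains
several vertices, try giving each of them a separate level immediately
below the others. At least one choice succeeds, so $O(n^2)$ tests give
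a realizable linear order of the heights. A level planar embedding
algorithm~\cite{JL} then gives the left-to-right orders at these
heights. Choose rational heights in this linear order within
$\varepsilon$ of the original levels. The left-to-right orders are
linear inequalities in the horizontal coordinates, and they have a
solution by \ref{fact:straight}. Solve them and compress the width. By
\eqref{eq:compression}, the choice
$\varepsilon=\min\{1,\delta\}/(10h(G))$ gives ratio less than
$h(G)+\delta$.
\end{proof}

\section{Consequences and the role of the factor two}
\label{sec:consequences}

\subsection{Worst-case bounds}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
The first bound is \eqref{eq:log}. For the second, let $B$ be a branch
on $st$ with $\lambda(B)\ge k+2$, where $k\ge0$. We claim that
$B-\{s,t\}$ has a complete binary tree of depth $k$ as a minor, with
the apex in the set contracted to its root. This is clear for $k=0$.
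For $k\ge1$, Lemma~\ref{lem:step} gives two branches with
$\lambda\ge k+1$ on a common edge of $B$. Deleting their nonroot
vertices from $B-\{s,t\}$ leaves a connected set that contains the apex
of $B$ and is adjacent to both their apexes. The claim follows by
induction. This tree has pathwidth $\ceil{k/2}$, so
$h(G)\le2\pw(G)+2$.

For the third bound, let $q\coloneqq\ceil{\log_2n}+2$, so that
$R_2(n)+1\le q$. Given a branch $B$, form a $2$-tree $X$ from a triangle
by attaching $4q+5$ branches to each of its edges, each with a copy of
$B$ on one side. Form a $2$-tree $Y$ from an edge $st$ by attaching
$8q^2$ vertices $x_i$ to it, and attaching to each edge $sx_i$ three
branches, each with a copy of $X$ on one side. There is an absolute
constant $C$ such that $Y$ has at most $n$ vertices whenever $B$ has at
most $n/(Cq^3)$ triangles. We show that $\ell(B)\le R_2(n)+1$ for all
such $B$. Applying \eqref{eq:doubling} $O(\log q)$ times then proves
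the bound. If $n/(Cq^3)<1$, then $n$ is bounded and there is nothing to
prove.

Since $Y$ extends to an $n$-vertex $2$-tree, it has a planar drawing
with edge lengths in $[1,R_2(n)+1/2]$. At least $4q^2$ of the triangles
$stx_i$ are nested. Number these in order. Their areas are at most
$\sqrt3q^2/4$, so for some $j$ the quadrilateral between triangles
$2j-1$ and $2j+1$ has area at most $1/4$. It contains the three branches
on $sx_{2j}$. Two of their top triangles are nested, so some copy of
$X$ lies in a thin triangle. By Lemma~\ref{lem:thin}, $X$ has a layout
of height $H\le R_2(n)+1\le q$.

One edge of the initial triangle of $X$ has span at most $H/2$, and
three branches on it satisfy the hypothesis of
Lemma~\ref{lem:sandwich}. In case (b), $\ell(B)\le H$. In case (a), $B$
has a layout of height at most $H/2$, and Lemma~\ref{lem:release} again
gives $\ell(B)\le H$.
\end{proof}

A graph of treewidth at most $2$ with at least one edge is a spanning
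subgraph of a $2$-tree. It therefore also satisfies
$\rho(G)\le\ceil{\log_2n}$.

\subsection{A gap between layouts and arbitrary drawings}

In the plane, all three edges of a triangle can be equally long. In a
layout, one of them has at most half the span of another. We exploit
this with components that need considerably more height when their
root has small span.

Fix $M\ge2$, and put $N\coloneqq16M$. Let $L_1$ be a single edge. For
$2\le m\le M$, define the following rooted $2$-trees. The roots of
$L_m$ and $Q_m$ are ordered pairs, while the other graphs are symmetric
in the ends of their roots.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item
$O_m$ is a branch with root $ax$ and apex $u$, with copies of $L_{m-1}$
on $(a,u)$ and $(x,u)$. The graph $S_m$ consists of $N$ copies of $O_m$
on a common root.
\item
For $m\ge6$, the graph $Q_m$ has root $(x,u)$. It consists of a copy of
$L_{m-1}$ on $(x,u)$, a vertex $v$ attached to $xu$, two vertices
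$w_1,w_2$ attached to $xv$, a copy of $S_m$ on $uv$, and copies of
$S_{m-1}$ on $vw_1$ and $vw_2$.
\item
For $m\le5$, let $P_m\coloneqq S_m$. For $m\ge6$, let $P_m$ be a branch
with root $ax$ and apex $u$, with copies of $Q_m$ on $(a,u)$ and
$(x,u)$.
\item
$L_m$ has root $(x,u)$ and $N$ vertices $b$ attached to $xu$, with a
copy of $P_m$ on each edge $ub$.
\end{enumerate}

\begin{lemma}
\label{lem:example-upper}
For $1\le m\le M$, we have $\ell(L_m)\le m$.
\end{lemma}

\begin{proof}
An \emph{$m$-wedge} is an empty triangle with monotone sides whose
corners have levels $i,i+1,i+m$ or $i,i-1,i-m$. Its \emph{base} joins
the first two corners. We prove the lemma by induction, together with
the statement that $S_m$ and $P_m$ can be laid out in an $m$-wedge with
the root on the base. The choice of wedge is immaterial: after
matching the corner heights and straightening, a height-preserving
affine map takes one wedge to another. The case $m=1$ is trivial.

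For $S_m$, take a wedge with levels $0,1,m$. Place the $N$ apexes at
level $m$ so that their triangles are nested. Their sides have spans
$m$ and $m-1$, so Lemma~\ref{lem:insert} adds the copies of $L_{m-1}$.

For $P_m$ with $m\ge6$, put $a,x,u$ at levels $0,1,m$, with $u$ inside
the wedge. We draw the copy of $Q_m$ on $(x,u)$. Inside the triangle
$axu$, place $v$ at level $m-1$. Place $w_2$ inside $xvu$ at level $m$,
and place $w_1$ just outside $xvu$ at level $m-2$. The triangle $xvw_2$
is an $(m-1)$-wedge with base $vw_2$. The face between the monotone
path $axw_1vu$ and the edge $au$ has room for two more wedges. First
join a point of level $0$ to $w_1$ and $v$ by curves alongside the path.
Then join a second point of level $0$ to $v$ and $u$ by curves between
this wedge and $au$. We obtain an $(m-1)$-wedge on $vw_1$ and an
$m$-wedge on $uv$. Fill the three wedges with $S_{m-1},S_{m-1},S_m$, and
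insert $L_{m-1}$ along $xu$.

The same construction, with $a$ omitted and $x$ as the lowest vertex at
level $0$, shows that $\ell(Q_m)\le m$. Thus the second copy of $Q_m$
can be inserted along $au$, completing $P_m$.

For $L_m$, put $x,u$ at levels $0,m$, and put the vertices $b$ at level
$m-1$ with nested triangles. On its inner side, each edge $ub$ borders
its own face bounded by two monotone paths from $x$ to $u$. This face
contains an $m$-wedge on $ub$, in which we place $P_m$.
\end{proof}

\begin{lemma}
\label{lem:example-lower}
Let $\sigma_m\coloneqq\floor{3m/2}-2$. For $2\le m\le M$, we have
$h(P_m)\ge m$ and $\ell(P_m)\ge\sigma_m$.
\end{lemma}

\begin{proof}
We need only consider layouts with all spans less than $2M$. In such a
layout, the apexes on an edge have fewer than $4M$ possible levels.
Among $N$ branches on one edge, some three therefore satisfy the
hypothesis of Lemma~\ref{lem:sandwich}. This gives two observations for
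$m\ge2$.
\begin{enumerate}[label=\textnormal{(O\arabic*)}]
\item\label{obs:L}
If $L_m$, with root $(x,u)$, has levels in $[0,K]$ and $p(x)=0$, then
$p(u)\ge h(P_m)$ or $K-p(u)\ge\ell(P_m)$.
\item\label{obs:S}
If the root of $S_m$ has span less than $\ell(O_m)$, then some apex on
the root is at least $\ell(L_{m-1})$ levels above both ends of the
root, or that many levels below both.
\end{enumerate}

We first show that $\ell(O_m)\ge m$ and $h(S_m)\ge m$. Since $P_m$ and
$L_m$ contain $S_m$, this also gives $h(P_m),h(L_m)\ge m$. The case
$m=2$ holds because $O_2$ is a triangle. For $m\ge3$, the apex in a
spanning layout of $O_m$ with levels in $[0,K]$ satisfies
$1\le p(u)\le K-1$. By \ref{obs:L} for $L_{m-1}$ and induction,
$K\ge m$. Then \ref{obs:S} gives $h(S_m)\ge m$.

Next we prove by induction that $\ell(P_m)\ge\sigma_m$ and, for $m\ge3$,
\begin{equation}
  \ell(O_m)\ge\sigma_{m-1}+1.
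  \label{eq:ordinary}
\end{equation}
Suppose that $O_m$ has a spanning layout of height
$K\le\sigma_{m-1}$. By symmetry, assume $p(x)=0$ and
$p(u)\le K/2<m-1$. Then \ref{obs:L} gives
$K\ge1+\ell(P_{m-1})\ge1+\sigma_{m-1}$, a contradiction. This proves
\eqref{eq:ordinary}.

For $m\le5$, we have $\ell(P_m)\ge m\ge\sigma_m$. Let $m\ge6$, and
suppose that $P_m$ has a spanning layout of height $K=\sigma_m-1$. Then
\[
  K\le\sigma_{m-1}+1,\qquad K=\sigma_{m-2}+2,\qquad K\le2m-4.
\]
Again assume $p(x)=0$ and $p(u)\le K/2<m-1$, and consider the copy of
$Q_m$ on $(x,u)$. By \ref{obs:L}, $p(u)\le K-\sigma_{m-1}\le1$. Hence
$p(u)=1$ and $p(v)\ge2$.

The span of $uv$ is at most $K-1<\ell(O_m)$. By \ref{obs:S}, a common
neighbor of $u$ and $v$ lies at least $m-1$ levels above both, since
there is no room below $u$. Its level exceeds $m$, and
\[
  p(v)\le K-m+1\le m-3.
\]
For $i=1,2$, we have $p(w_i)\ge1$, so the span of $vw_i$ is at most
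$K-2<\ell(O_{m-1})$. By \ref{obs:S}, a common neighbor of $v$ and $w_i$
lies at least $m-2$ levels above both, since $p(v)\le m-3$ excludes the
other direction. Its level is at least $m$, and
$p(w_i)\le K-m+2\le m-2$.

The three triangles $xvu$, $xvw_1$ and $xvw_2$ thus use only levels up
to $m-2$, while each of $u,w_1,w_2$ has a neighbor of level at least
$m$. Two of these triangles are nested, so one of $u,w_1,w_2$ is inside
another of the triangles. The edge to its high neighbor crosses that
triangle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $G$ be a triangle with a copy of $L_M$ on each edge. Draw the
triangle equilateral. Along each edge, place a sufficiently thin copy
of a spanning layout of $L_M$ of height $M$, which exists by
Lemma~\ref{lem:example-upper}. By \eqref{eq:compression},
$\rho(G)\le M$.

Suppose that a layout of $G$ has all spans less than $\sigma_M$. Since
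$\sigma_M<2M$, some edge of the initial triangle has span less than
$M$. Apply Lemma~\ref{lem:sandwich} to three of the $N$ branches of
$L_M$ on this edge. Case (a) gives $h(P_M)<M$, and case (b) gives
$\ell(P_M)<\sigma_M$. Both contradict Lemma~\ref{lem:example-lower}.
\end{proof}

Theorem~\ref{thm:gap} limits every method that obtains its drawing by
compressing a single layout. It does not rule out a polynomial-time
algorithm that achieves ratio $(1+o(1))\rho(G)$ by other means, and we
leave this question open.

\end{document}
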